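\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\rmi}{\mathrm i}
\newcommand{\rmd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\fin}{\hfill$\diamond$}

\title{The second fluctuation-dissipation theorem\\ for arbitrary fluctuating forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
All strictly stationary solutions of the initial value problem for the linear
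generalized Langevin equation are determined, given only that the fluctuating
force is independent of the initial value. The force is not assumed to be
Gaussian or stationary, no moments are required, and the memory kernel may be
any locally finite matrix-valued measure. For a scalar equation with nonzero
memory the solution is stationary, if and only if initial value and force are
both Gaussian and obey the fluctuation-dissipation relation. The same is true
for systems under a sharp observability condition. When this condition fails,
the only additional freedom is an independent process of Ornstein-Uhlenbeck
type in the subspace which the memory does not see.
\end{abstract}

\noindent\textbf{Key words.} Generalized Langevin equation, stationary processes,
characterization of Gaussian processes, L\'evy noise

\smallskip
\noindent\textbf{AMS subject classifications.} 60G10, 60G15, 60G51, 60E10

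\section{Introduction}
The simplest model for the velocity $V\in\R^d$ of a particle in a heat bath is
the Langevin equation
\begin{equation}\label{LE}
 \dot V(t)=-DV(t)+F(t),\qquad V(0)=V_0,
\end{equation}
with a stable matrix $-D$. The fluctuating force $F$ is usually taken to be
Gaussian white noise, but stationarity does not require this. For every L\'evy
noise with a finite logarithmic moment there is an initial value, independent
of $F$, which makes $V$ stationary; see Sato and Yamazato~\cite{SaYa84}.

When the bath is not much faster than the particle, \eqref{LE} is replaced by
the \emph{generalized Langevin equation}
\begin{equation}\label{GLE0}
 \dot V(t)=-DV(t)-\int_0^t\gamma(t-s)V(s)\rmd s+F(t),\qquad V(0)=V_0.
\end{equation}
The \emph{second fluctuation-dissipation theorem}, which goes back to
Kubo~\cite{Kubo66} and Mori~\cite{Mori65}, ties the autocorrelation $C_F$ of
the force to the friction and to the covariance matrix $\Sigma$ of $V_0$:
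\begin{equation}\label{FDR0}
 C_F=\gamma_\Sigma+(D\Sigma+\Sigma D^*)\,\delta,\qquad
 \gamma_\Sigma(t)=\gamma_\Sigma(-t)^*=\gamma(t)\Sigma\quad(t>0).
\end{equation}
Hanke~\cite[Theorem~2.3]{Hank25} proved that \eqref{FDR0} is necessary and
sufficient for the stationarity of $V$ under the following hypotheses:
$\gamma\in L^1(\R^+)$; the initial value is centered, Gaussian, and
nondegenerate; the force is a stationary Gaussian sum of a white noise and a
moving average; and $F$ is independent of $V_0$. Braun, Hanke, and
Wolf~\cite{BHW26} have since applied this theorem to particles in a quadratic
potential. As far as second moments are concerned, Jung and
Schmid~\cite[Appendix~A]{JuSc21} and Widder and Schilling~\cite{WiSc26} relate
\eqref{FDR0} to the orthogonality of $F$ and $V_0$ without any Gaussian
hypothesis. These results do not say which \emph{distributions} the force can
have.

Whether thermal noise has to be Gaussian is an old question in physics. Mazur
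and Bedeaux~\cite{MaBe91a,MaBe91b} obtain Gaussian statistics from causality
together with further properties of thermal equilibrium, and
Reimann~\cite{Reim01} argues on thermodynamic grounds that linear friction
determines the statistics of the noise. More recently, Plyukhin~\cite{Plyu26}
has examined an oscillator with Gibbsian initial data and a smooth stationary
force which satisfies \eqref{FDR0}. From a short-time expansion he concludes,
assuming analytic cumulants, that the Jarzynski equality requires the force to
be Gaussian. He also remarks that he knows of no general proof that Gaussian
noise is necessary for the correct equilibrium statistics. In probability
theory the closest result appears to be a theorem of Slud~\cite{Slud82} for
discrete time: a strictly stationary sequence whose linear prediction
residuals are independent of the entire observed past is Gaussian, degenerate,
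or Markovian of finite order.

This paper removes from Hanke's theorem every one of the above hypotheses
except the independence of $F$ and $V_0$. The force may be the derivative of
any process with c\`adl\`ag paths, $V_0$ may have any distribution, and the
kernel may be any locally finite measure, so that power laws and discrete
delays are included. In this generality all strictly stationary solutions are
classified (Theorem~\ref{Thm:main}). The Gaussian hypotheses turn out to be
\emph{consequences} of stationarity. In the scalar case, for instance, any
nonzero memory kernel, however small, rules out all the non-Gaussian noises
which are admissible in \eqref{LE}. No thermodynamic postulate is used, and
neither is reversibility or a Maxwellian initial distribution.

Section~\ref{Sec:main} introduces the setting and states the theorem.
Section~\ref{Sec:disc} contains examples and shows that the result is sharp.
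Section~\ref{Sec:corr} examines the one remaining hypothesis by admitting
correlations between $F$ and $V_0$. The proofs for Section~\ref{Sec:main} are
collected in three appendices.

\section{Solutions for arbitrary forces and the fluctuation-dissipation theorem}
\label{Sec:main}
Let $\mu$ be a $d\times d$ matrix of real measures on $[0,\infty)$ with finite
variation on bounded sets, and consider
\[
 \dot V(t)=-\int_{[0,t]}\mu(\mathrm ds)\,V(t-s)+F(t),\qquad V(0)=V_0.
\]
Equation~\eqref{GLE0} corresponds to $\mu=D\delta+\gamma(s)\rmd s$. Put
\[
 K(t)=\mu([0,t]),\qquad D=K(0),\qquad K_0(t)=K(t)-D,\qquad t\ge0,
\]
and $K(t)=K_0(t)=0$ for $t<0$. Then $K$ is right-continuous and locally of
bounded variation, and $K_0$ represents the memory proper. In terms of the
integrated force $X(t)=\int_0^tF(s)\rmd s$ the equation reads
\begin{equation}\label{GLE}
 V(t)+\int_0^tK(t-s)V(s)\rmd s=V_0+X(t),\qquad t\ge0.
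\end{equation}
This pathwise identity is taken as the definition of a solution, so that $X$
need not be differentiable.

\begin{assumption}\label{Ass}
$V_0$ is a random vector in $\R^d$, and $X$ is a process in $\R^d$ with
c\`adl\`ag paths and $X(0)=0$, which is independent of $V_0$.
\end{assumption}

The Neumann series yields a locally bounded $R$ with $R+K*R=R+R*K=K$; compare
\cite[Chapter~2]{GLS90}. Hence \eqref{GLE} has a unique locally bounded
solution, namely the c\`adl\`ag process
\begin{equation}\label{sol}
 V(t)=r(t)V_0+X(t)-(R*X)(t),\qquad r(t)=I-\int_0^tR(s)\rmd s.
\end{equation}
The continuous function $r$ is the differential resolvent, and it satisfies
\begin{equation}\label{res}
 r+K*r=I.
\end{equation}

Throughout, \emph{stationary} means that the finite dimensional distributions
are invariant under time shifts. If this is only required of means and
covariances, the process is called \emph{second order stationary}. For
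Gaussian processes the two notions agree. Gaussian distributions may be
degenerate.

Given $m\in\R^d$ and a symmetric positive semidefinite matrix $\Sigma$, the
process $X$ is said to satisfy the \emph{fluctuation-dissipation relation} for
$(m,\Sigma)$, if for $0\le s\le t$
\begin{equation}\label{FDR}
\begin{aligned}
 \E X(t)&=\int_0^tK(\tau)m\rmd\tau,\\
 \Cov\bigl(X(t),X(s)\bigr)&=\int_0^s\bigl(K(t-\tau)\Sigma+\Sigma K(s-\tau)^*\bigr)\rmd\tau.
\end{aligned}
\end{equation}
Differentiation in the sense of distributions shows that $F$ then has the mean
$K(t)m$ and the translation invariant autocorrelation
$C_F=\mu\Sigma+\Sigma\check\mu^*$, where $\check\mu$ is the reflection of
$\mu$. For equation~\eqref{GLE0} this is \eqref{FDR0}.

The following statement about second moments is a preparatory one. It carries
results of \cite{Hank25,JuSc21,WiSc26} over to the present setting, and is
proved in Appendix~\ref{App:A}.

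\begin{proposition}\label{Prop:second}
Let $V_0$ have mean $m$ and covariance matrix $\Sigma$, and let the c\`adl\`ag
process $X$ with $X(0)=0$ be mean-square continuous and uncorrelated with
$V_0$. Then $V$ is second order stationary, if and only if \eqref{FDR} holds.
In this case $\Cov(V(s+t),V(s))=r(t)\Sigma$ for $s,t\ge0$.
\end{proposition}

The main result involves the subspace
\begin{equation}\label{N}
 N=\{x\in\R^d:\ K_0(t)D^kx=0\ \text{ for all $t\ge0$ and $k=0,\dots,d-1$}\}.
\end{equation}
This is the largest $D$-invariant subspace on which the memory vanishes; in
the language of control theory it is the unobservable subspace. On $N$
equation~\eqref{GLE} reduces to \eqref{LE}.

\begin{theorem}\label{Thm:main}
Under Assumption~\ref{Ass} the solution $V$ of \eqref{GLE} is stationary, if
and only if $(V_0,X)$ has the same distribution as
\[
 (V_0^G+U_0,\ X^G+L),
\]
where $V_0^G$, $X^G$, $U_0$, and $L$ are independent and have the following
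properties:
\begin{itemize}
\item[\rm(i)] $V_0^G\sim\mathcal N(m,\Sigma)$ for some $m$ and $\Sigma$, and
$X^G$ is a continuous Gaussian process which satisfies the
fluctuation-dissipation relation~\eqref{FDR} for $(m,\Sigma)$;
\item[\rm(ii)] $U_0$ takes values in $N$, $L$ is a L\'evy process in $N$
without Brownian component, and the solution of the memoryless equation
$\dot U=-DU+\dot L$, $U(0)=U_0$, is stationary.
\end{itemize}
In this case $V$ is distributed like $V^G+U$, where $V^G$ is a stationary
Gaussian process, independent of $U$, with mean $m$ and autocorrelation
function $r(t)\Sigma$ for $t\ge0$.
\end{theorem}

Sufficiency is shown in Appendix~\ref{App:A}. For the converse,
Appendix~\ref{App:B} expresses the characteristic functions of the force
through the one of $V_0$. Appendix~\ref{App:C} then shows that these
expressions can only belong to a probability measure if the logarithm of the
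characteristic function of $V_0$ is quadratic in every direction which the
memory sees.

\begin{corollary}\label{Cor}
Let Assumption~\ref{Ass} hold.
\begin{itemize}
\item[\rm(a)] Assume that $N=\{0\}$; for $d=1$ this means that $\mu$ is not a
multiple of $\delta$. Then $V$ is stationary, if and only if
$V_0\sim\mathcal N(m,\Sigma)$ for some $m$ and $\Sigma$, and $X$ is a Gaussian
process which satisfies \eqref{FDR}.
\item[\rm(b)] If $D=0$, as in Kubo's equation, and $V$ is stationary, then the
force is Gaussian, whatever the kernel and the dimension.
\end{itemize}
\end{corollary}

\section{Discussion of the theorem}\label{Sec:disc}
The following remarks and examples relate Theorem~\ref{Thm:main} to earlier
results and mark its limits.

\begin{remark}
The forces considered in \cite{Hank25} have the autocorrelation
$C_F=\chi+GG^*\delta$ with a locally integrable function $\chi$, where $G$ is
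the coefficient of the white noise; see \cite[Remark~3.7]{Hank25}. For them
\eqref{FDR} splits into $GG^*=D\Sigma+\Sigma D^*$ and $\chi=\gamma_\Sigma$.
Thus \cite[Theorem~2.3]{Hank25} is contained in the Gaussian case of the above
results. The new assertion is that, apart from the memoryless component $U$,
there is no other case. \fin
\end{remark}

\begin{example}
Let $d=1$, $D=0$, and $\gamma(t)=t^{-\alpha}$ with $0<\alpha<1$, which is not
integrable. Here \eqref{FDR} gives
\[
 \operatorname{Var}\bigl(X(t)-X(s)\bigr)
 =\frac{2\Sigma}{(1-\alpha)(2-\alpha)}\,|t-s|^{2-\alpha}.
\]
By Corollary~\ref{Cor} the solution is stationary, if and only if $V_0$ is
Gaussian and $X$ is, up to the mean in \eqref{FDR}, the corresponding multiple
of a fractional Brownian motion with Hurst index $1-\alpha/2$. \fin
\end{example}

\begin{example}
Position and velocity of a harmonic oscillator with unit mass, frequency
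$\omega>0$, and a locally integrable kernel $\gamma\ne0$ satisfy \eqref{GLE}
with
\[
 K(t)=\begin{bmatrix}0&-1\\ \omega^2&\int_0^t\gamma(s)\rmd s\end{bmatrix},
 \qquad X=\begin{bmatrix}0\\X_2\end{bmatrix};
\]
compare \cite{BHW26,Plyu26}. Although the memory acts on the velocity only,
$N=\{0\}$. Stationarity therefore forces the data to be Gaussian. As the first
component of $X$ vanishes, the first row of \eqref{FDR} yields $m_2=0$,
$\Sigma_{12}=0$, and $\Sigma_{22}=\omega^2\Sigma_{11}$. Accordingly, the
initial state must have the Gibbs distribution for some temperature (possibly
zero), centered at the rest position which corresponds to the constant mean
force. This complements the sufficient condition in
\cite[Proposition~2.1]{BHW26}. \fin
\end{example}

\begin{remark}
The condition $N=\{0\}$ in Corollary~\ref{Cor}\,(a) is sharp. Assume that
$N\neq\{0\}$, and that there are data as in (i) with $\Sigma$ positive
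definite. Then $r$ is bounded, and $r(t)x=e^{-tD}x$ for $x\in N$. Hence there
is a nonzero $x\in N$ whose orbit $e^{-tD}x$ either decays exponentially or is
periodic (possibly constant). In the first case let $L$ be $x$ times a Poisson
process, and let $U_0$ be distributed like $\int_0^\infty e^{-sD}\rmd L(s)$.
In the second case let $L=0$ and $U_0=\pm e^{-\vartheta D}x$, with a fair
random sign and an independent $\vartheta$ which is uniformly distributed over
one period. In both cases (ii) holds and $U_0$ is not Gaussian. By Cram\'er's
decomposition theorem the stationary solution $V^G+U$ is not Gaussian
either. \fin
\end{remark}

\begin{remark}
Gaussian statistics cannot be inferred from second order hypotheses. Take
centered Gaussian data as in (i) with $\Sigma\ne0$. Multiplying $V_0$ and $X$
by the same independent, bounded, positive, nonconstant random variable gives
a stationary non-Gaussian solution whose data are uncorrelated. Replacing
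$V_0$ by a non-Gaussian vector with the same mean and covariance, independent
of $X$, gives a non-Gaussian solution which is second order stationary.

It is also essential that the memory integral starts at time zero. Equations
whose memory reaches into the past before time zero do have stationary
solutions driven by L\'evy noise; see Gushchin and K\"uchler~\cite{GuKu00}.
Theorem~\ref{Thm:main} makes no statement about such equations, about
solutions which are only asymptotically stationary, or about nonlinear
forces. \fin
\end{remark}

\section{Forces which are correlated with the initial value}\label{Sec:corr}
As pointed out in \cite[Section~1]{Hank25}, the assumption that force and
initial value are uncorrelated has met with objections. In the scalar case,
however, it is automatic once $F$ and $V$ are both stationary. The argument
below reverses a computation by which Widder and Schilling~\cite{WiSc26}
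deduce the stationarity of the force from its orthogonality to $V_0$.

\begin{proposition}\label{Prop:corr}
Let $V$ be a centered, mean-square continuous, second order stationary
solution of \eqref{GLE}, and let the increments of $X$ be second order
stationary. Independence is not assumed. Then $k(t)=\E(X(t)V_0^*)$ satisfies
\begin{equation}\label{skew}
 K_0(t)k(s)^*+k(t)K_0(s)^*=0,\qquad s,t\ge0.
\end{equation}
If $d=1$ and $K_0\not\equiv0$, then $k=0$, and \eqref{FDR} holds with $m=0$
and $\Sigma=\E V_0^2$.
\end{proposition}

\begin{proof}
For $h>0$ let $X_h(t)=V(h+t)-V(h)+\int_0^tK(t-\tau)V(h+\tau)\rmd\tau$. The
pair $(V(h),X_h)$ has the same second moments as $(V_0,X)$. By \eqref{GLE},
\[
 X(h+t)-X(h)=X_h(t)+\int_0^h\bigl(K(t+\tau)-K(\tau)\bigr)V(h-\tau)\rmd\tau,
\]
and the integral equals $hK_0(t)V(h)+o(h)$ in the mean-square sense. The
covariance of $X(h+t)-X(h)$ and $X(h+s)-X(h)$ is therefore
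\[
 \E\bigl(X(t)X(s)^*\bigr)+h\bigl(K_0(t)k(s)^*+k(t)K_0(s)^*\bigr)+o(h).
\]
Since it does not depend on $h$, \eqref{skew} follows. For $d=1$ choose $s$
with $K_0(s)\ne0$. Then \eqref{skew} with $t=s$ gives $k(s)=0$, and hence
$k(t)=0$ for every $t$. Now Proposition~\ref{Prop:second} applies.
\end{proof}

For scalar equations with memory and jointly Gaussian data, the independence
hypothesis of \cite[Theorem~2.3]{Hank25} is thus itself necessary for
stationarity. For systems this is not so.

\begin{example}
Let $d=2$, let $J$ be the rotation by $\pi/2$, and let $V$ be the stationary
solution of $\dot V=(J-I)V+\sqrt2\,\dot W$, where $V_0\sim\mathcal N(0,I)$ is
independent of the Brownian motion $W$. Then $V$ solves \eqref{GLE0} with
$D=I$, $\gamma(t)=e^{-t}I$, and $F=F_0+\sqrt2\,\dot W$, where
\[
 F_0(t)=JV(t)+\int_0^te^{-(t-s)}V(s)\rmd s.
\]
From $J^2=-I$ one obtains $\dot F_0=-F_0+\sqrt2\,J\dot W$, and
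$F_0(0)=JV_0\sim\mathcal N(0,I)$. Hence $F$ is stationary and Gaussian. Yet
$C_F(t)=e^{-t}(I+2J)\ne\gamma(t)\Sigma$ for $t>0$, so the
fluctuation-dissipation relation fails. \fin
\end{example}

\appendix
\section{Proofs of Proposition~\ref{Prop:second}, of sufficiency in
Theorem~\ref{Thm:main}, and of Corollary~\ref{Cor}}\label{App:A}

\begin{proof}[Proof of Proposition~\ref{Prop:second}]
The operator $\mathcal Av=v+K*v$ is injective on continuous functions, and
$\mathcal A(\E V)=m+\E X$. Thus $\E V$ is constant, if and only if the first
line of \eqref{FDR} holds.

Let $C(t)=r(t)\Sigma$ and $C(-t)=C(t)^*$ for $t\ge0$. By \eqref{sol},
$\Cov(V(t),V_0)=C(t)$. The covariance kernel of $V$ is therefore shift
invariant, if and only if it equals $C(t-s)$. Apply $\mathcal A$ from the left
in the variable $t$, and its transpose from the right in the variable $s$.
This operation is injective, and by \eqref{GLE} it maps the covariance kernel
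of $V$ to $\Sigma+\Cov(X(t),X(s))$. It remains to compute the image of
$C(t-s)$, and by symmetry it suffices to do so for $s\le t$. By \eqref{res},
\[
 B(t,s):=C(t-s)+\int_0^tK(t-\tau)C(\tau-s)\rmd\tau
 =\Sigma+\int_0^sK(t-\tau)\Sigma\,r(s-\tau)^*\rmd\tau.
\]
Fubini's theorem and a second application of \eqref{res} give
\[
 B(t,s)+\int_0^sB(t,\sigma)K(s-\sigma)^*\rmd\sigma
 =\Sigma+\int_0^s\bigl(\Sigma K(s-\tau)^*+K(t-\tau)\Sigma\bigr)\rmd\tau,
\]
which proves the assertion.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{Thm:main}]
The solution $V^G$ with data $(V_0^G,X^G)$ is Gaussian by \eqref{sol}, and
hence stationary by Proposition~\ref{Prop:second}. The process $U$ stays in
$N$, where $K(t)$ coincides with $D$, so it solves \eqref{GLE} with data
$(U_0,L)$. By linearity $V$ is distributed like $V^G+U$, which is a sum of
independent stationary processes.
\end{proof}

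\begin{proof}[Proof of Corollary~\ref{Cor}]
Part (a) is the theorem with $U_0=0$ and $L=0$. In part (b) the vector
$U_0+L(t)$ is distributed like $U_0$. The characteristic function of $L(t)$
therefore equals one near the origin, and $L=0$.
\end{proof}

\section{The characteristic functions of the force}\label{App:B}
In this appendix and the next, Assumption~\ref{Ass} holds and $V$ is
stationary. Let
\[
 \phi(a)=\E\,e^{\rmi a^*V_0},\qquad \Omega=\{a\in\R^d:\phi(a)\neq0\}.
\]
The set $\Omega$ is open and symmetric and contains the origin. Locally on
$\Omega$ there is a continuous logarithm $\psi$ of $\phi$, and $\nabla\psi$ is
a well-defined distribution on all of $\Omega$. Since no moments are assumed,
all derivatives of $\psi$ are understood in this sense. Let $M_0$ be the span
of the ranges of the matrices $K_0(t)^*$, $t\ge0$, and let $P_0$ be the
orthogonal projection onto $M_0$, so that $K_0(t)P_0=K_0(t)$. Define
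\begin{equation}\label{glambda}
 g=P_0\nabla\psi,\qquad \lambda(a)=a^*D\,\nabla\psi(a).
\end{equation}
For a partition $0=s_0<s_1<\dots<s_n$ and $a=(a_1,\dots,a_n)\in(\R^d)^n$ let
\begin{gather*}
 \Phi(a)=\E\exp\Bigl(\rmi\sum_{j=1}^na_j^*\bigl(X(s_j)-X(s_{j-1})\bigr)\Bigr),\\
 K_{lj}=\int_{s_{j-1}}^{s_j}\bigl(K(s_l-\tau)-K(s_{l-1}-\tau)\bigr)\rmd\tau,\qquad j\le l,
\end{gather*}
and define $K^0_{lj}$ in the same way with $K_0$ in place of $K$. Then
$K_{lj}=K^0_{lj}$ for $j<l$, and $K_{jj}=K^0_{jj}+(s_j-s_{j-1})D$. For the
particular partition $0<\eps<t+\eps$ the right-continuity of $K$ gives
\begin{equation}\label{K21}
 \eps^{-1}K_{21}=\eps^{-1}\int_0^\eps\bigl(K(t+\tau)-K(\tau)\bigr)\rmd\tau
 \ \to\ K_0(t),\qquad\eps\to0.
\end{equation}

\begin{lemma}\label{Lem:product}
Let $0\le t_1<\dots<t_q$, let $\xi_1,\dots,\xi_q\in\R^d$, and assume that
$w_k=\sum_{j>k}r(t_j-t_k)^*\xi_j$ belongs to $\Omega$ for every $k$. Then
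\[
 \E\exp\Bigl(\rmi\sum_{k=1}^q\xi_k^*V(t_k)\Bigr)
 =\prod_{k=1}^q\frac{\phi(w_k+\xi_k)}{\phi(w_k)}.
\]
\end{lemma}

\begin{proof}
By \eqref{sol} the process $V(\cdot)-r(\cdot)V_0$ is independent of $V_0$. By
stationarity, $V(t_k+\cdot)-r(\cdot)V(t_k)$ is independent of $V(t_k)$. Hence
$Y_k=\sum_{j>k}\xi_j^*V(t_j)$ equals $w_k^*V(t_k)+Z_k$, with $Z_k$ independent
of $V(t_k)$. It follows that
\[
 \E e^{\rmi Y_{k-1}}=\phi(w_k+\xi_k)\,\E e^{\rmi Z_k},\qquad
 \E e^{\rmi Y_k}=\phi(w_k)\,\E e^{\rmi Z_k}.
\]
Eliminate $\E e^{\rmi Z_k}$ and use $Y_q=0$.
\end{proof}

The next lemma is a fluctuation-dissipation relation for characteristic
functions. Without memory it reduces to the classical connection between the
stationary distribution of \eqref{LE} and the exponent of the driving L\'evy
process, cf.~\cite{SaYa84}.

\begin{lemma}\label{Lem:formula}
The distributions $g$ and $\lambda$ are continuous functions on $\Omega$, and
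$\lambda(0)=0$. For every partition and every $a\in\Omega^n$,
\begin{equation}\label{formula}
 \Phi(a)=\exp\Bigl(\sum_j(s_j-s_{j-1})\lambda(a_j)
 +\sum_{j\le l}a_l^*K^0_{lj}\,g(a_j)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
As a distribution on $\Omega^n$ the exponent in \eqref{formula} equals
$H=\sum_{j\le l}a_l^*K_{lj}\nabla\psi(a_j)$.

\emph{Step 1: Near every point of $\Omega^n$ at which $\Phi\neq0$, $H$ is a
continuous function and $\Phi=e^H$.}
Put $a_{n+1}=0$, $b_l=a_l-a_{l+1}$, and $u(\tau)=\sum_lK(s_l-\tau)^*b_l$. By
\eqref{GLE},
\[
 Y:=a_1^*V_0+\sum_ja_j^*\bigl(X(s_j)-X(s_{j-1})\bigr)
 =\sum_lb_l^*V(s_l)+\int_0^{s_n}u(\tau)^*V(\tau)\rmd\tau,
\]
and $\E e^{\rmi Y}=\phi(a_1)\Phi(a)$ by independence. Summation by parts and
\eqref{res} give, respectively,
\begin{gather}
 \int_{s_{j-1}}^{s_j}u(\tau)\rmd\tau=\sum_{l\ge j}K_{lj}^*a_l,\label{u1}\\
 \sum_{s_l>t}r(s_l-t)^*b_l+\int_t^{s_n}r(\tau-t)^*u(\tau)\rmd\tau
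 =\sum_{s_l>t}b_l=a_j,\qquad s_{j-1}\le t<s_j.\label{u2}
\end{gather}

Divide each interval $[s_{j-1},s_j]$ into $p$ cells $C$ of equal length, with
midpoints $\tau_C$, and let
\[
 \xi_C=\int_Cu(\tau)\rmd\tau,\qquad
 Y^{(p)}=\sum_lb_l^*V(s_l)+\sum_C\xi_C^*V(\tau_C).
\]
Since $V$ is c\`adl\`ag, $Y^{(p)}\to Y$ almost surely as $p\to\infty$. Both
are linear in $a$, so $\E e^{\rmi Y^{(p)}}\to\phi(a_1)\Phi(a)$ locally
uniformly in $a$.

Let $a$ vary in a product $\mathcal U$ of open balls whose closures lie in
$\Omega$, and apply Lemma~\ref{Lem:product} to $Y^{(p)}$. By \eqref{u2} and the
continuity of $r$, the vector $w$ which belongs to the node $s_j$ tends to
$a_{j+1}$. The one which belongs to a node $\tau_C$ in $(s_{j-1},s_j)$ has the
form $a_j+E_Ca$, with matrices $E_C\in\R^{d\times nd}$ satisfying
$\max_C\|E_C\|\to0$. In particular, the lemma is applicable for large $p$.
Moreover, $\xi_C=E'_Ca$ with $\max_C\|E'_C\|=O(1/p)$. The factors of the nodes
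$s_j$ have the uniform limit $\prod_j\phi(a_j)/\phi(a_{j+1})=\phi(a_1)$.
Consequently $e^{H_p}\to\Phi$ uniformly on $\mathcal U$, where
\[
 H_p(a)=\sum_j\ \sum_{C\subset[s_{j-1},s_j]}
 \Bigl(\psi\bigl(a_j+(E_C+E'_C)a\bigr)-\psi\bigl(a_j+E_Ca\bigr)\Bigr),
\]
with one branch of $\psi$ being fixed for each $j$.

For $\theta\in C_0^\infty(\mathcal U)$ consider
$\mathcal J_j(E)=\int\psi(a_j+Ea)\theta(a)\rmd a$. Taking $a_j+Ea$ as a new
variable in place of $a_j$ moves the dependence on $E$ to $\theta$ and to the
Jacobian. Hence $\mathcal J_j$ is smooth near $E=0$, and its derivative is
$\mathcal J_j'(0)E=\langle(Ea)^*\nabla\psi(a_j),\theta\rangle$. Therefore
\[
 \mathcal J_j(E_C+E_C')-\mathcal J_j(E_C)=\mathcal J_j'(0)E_C'+o(1/p)
\]
uniformly in $C$. Summing over all cells and using \eqref{u1} shows that
$H_p\to H$ in the sense of distributions on $\mathcal U$.

If $\Phi$ has no zero on the closure of $\mathcal U$, then it has a continuous
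logarithm there, and $H_p-2\pi\rmi k_p\to\log\Phi$ uniformly for suitable
integers $k_p$. As $H_p$ converges in the sense of distributions, $k_p$ is
eventually constant. This proves Step~1.

\emph{Step 2: $g$ and $\lambda$ are continuous.}
Fix $a^0\in\Omega$. The vectors $v$ for which $\partial_v\psi$ is continuous
in some neighborhood of $a^0$ form a linear subspace of $\R^d$. For small
$\eps$ the characteristic function of $X(\eps)$ does not vanish at $a^0$.
Thus, for the partition $0<\eps<t+\eps$, the distribution
\[
 H=a_1^*K_{11}\nabla\psi(a_1)+a_2^*K_{21}\nabla\psi(a_1)+a_2^*K_{22}\nabla\psi(a_2)
\]
is continuous near $(a^0,0)$ by Step~1. Given $\eta\in\R^d$, integrate it in
$a_2$ against a test function $\theta$ with small support, $\int\theta=0$, and
$\int a_2\theta(a_2)\rmd a_2=\eta$. The first term drops out and the last one
gives a constant, so $\eta^*K_{21}\nabla\psi$ is continuous near $a^0$. The
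above subspace hence contains $K_{21}^*\eta$. Being closed, it contains $M_0$
by \eqref{K21}. So $g$ is continuous near $a^0$. For the partition $0<\eps$
one has $H=\eps\lambda(a_1)+a_1^*K^0_{11}g(a_1)$, and therefore $\lambda$ is
continuous near $a^0$, too.

\emph{Step 3: $\Phi$ has no zeros in $\Omega^n$.}
Being stationary and right-continuous, $V$ is continuous in probability, and
by \eqref{GLE} so is $X$. Fix $a\in\Omega^n$ and replace each $s_j$ by
$\sigma s_j$, where $0<\sigma\le1$. By Step~2 the number $\Phi(a)e^{-H(a)}$ is
well-defined. It depends continuously on $\sigma$ and tends to one as
$\sigma\to0$. By Step~1 it only takes the values zero and one, and so it
equals one. This proves \eqref{formula}. Finally, $n=1$ and $a=0$ give
$e^{s_1\lambda(0)}=1$ for all $s_1>0$, that is, $\lambda(0)=0$.
\end{proof}

\section{Proof of necessity in Theorem~\ref{Thm:main}}\label{App:C}
From $\phi(-a)=\overline{\phi(a)}$ it follows that
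\begin{equation}\label{sym}
 \nabla\psi(-a)=-\overline{\nabla\psi(a)}.
\end{equation}
In particular $g(0)=\rmi m_0$ for some $m_0\in M_0$. Subtracting $m_0$ from
$V_0$ and $\int_0^tK(\tau)m_0\rmd\tau$ from $X(t)$ replaces $V$ by $V-m_0$,
and only changes the vector $m$ in the assertion. It can therefore be assumed
that $g(0)=0$. Let $\Omega_0$ be the connected component of $\Omega$ which
contains the origin. The following lemma is the heart of the proof.

\begin{lemma}\label{Lem:linear}
There is a real matrix $S_0$ with range in $M_0$, such that $g(a)=-S_0a$ on
$\Omega_0$.
\end{lemma}

\begin{proof}
Let $f(x)=\sum_\beta\alpha_\beta e^{\rmi\beta^*x}$ be a finite sum with
frequencies $\beta\in\Omega$, such that $f\ge0$ and $f(0)=0$. For a function
$z$ on $\Omega$ put $Tz=\sum_\beta\alpha_\beta z(\beta)$. Since $f(0)=0$ and
$\nabla f(0)=0$, the functional $T$ annihilates affine functions. The first
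goal is to show that $Tg=0$.

Fix $0<s<t$ and $\eta\in\Omega$, and let $Y=X(t)-X(s)$. By \eqref{formula},
$\rho=\E e^{\rmi\eta^*Y}$ is different from zero. Let $n\ge1$, and choose
$0<h<s/n$ such that $K$ is differentiable at $h,2h,\dots,nh$. Almost every $h$
has this property, because $K$ is locally of bounded variation. For
$0<\eps<h$ and $j=1,\dots,n$ put
\[
 t_j=(j-1)h,\qquad \Delta_j=X(t_j+\eps)-X(t_j).
\]
Apply \eqref{formula} to the partition formed by all $t_j$ and $t_j+\eps$ and
by $s$ and $t$, with zero coefficients on the gaps. As $\lambda(0)=0$ and
$g(0)=0$, the gaps do not contribute, and
\begin{equation}\label{expand}
 \E\exp\Bigl(\rmi\sum_ja_j^*\Delta_j+\rmi\eta^*Y\Bigr)
 =\rho\,\exp\Bigl(\sum_j\eps z_j(a_j)+\sum_{j<l}a_l^*B_{lj}\,g(a_j)\Bigr).
\end{equation}
Here, as $\eps\to0$,
\begin{align*}
 z_j(a)&=\lambda(a)+\frac1\eps\int_0^\eps
 \Bigl(a^*K_0(\tau)+\eta^*\bigl(K(t-t_j-\tau)-K(s-t_j-\tau)\bigr)\Bigr)\rmd\tau\;g(a)\\
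 &\to\ \lambda(a)+\eta^*A_j\,g(a),\qquad
 A_j=K\bigl((t-t_j)-\bigr)-K\bigl((s-t_j)-\bigr),
\end{align*}
and, by the differentiability of $K$ at $t_l-t_j$,
\[
 B_{lj}=\int_0^\eps\bigl(K(t_l-t_j+\eps-\tau)-K(t_l-t_j-\tau)\bigr)\rmd\tau=O(\eps^2).
\]

Now apply $T$ to \eqref{expand} in each of the variables $a_1,\dots,a_n$. The
left-hand side becomes $\E\bigl(e^{\rmi\eta^*Y}\prod_jf(\Delta_j)\bigr)$. On
the right-hand side expand the exponential into monomials, consisting of $p$
factors of the type $\eps z_j(a_j)$ and $q$ factors of the type
$a_l^*B_{lj}g(a_j)$. The monomials with $p+2q>n$ add up to $O(\eps^{n+1})$. A
monomial with $p+2q\le n$ is annihilated unless it contains all $n$ variables,
and then each variable occurs in exactly one factor. If $q\ge1$, it is then
linear in some $a_l$, and is annihilated as well. The only monomial left is
$\prod_j\eps z_j(a_j)$. Hence
\[
 \lim_{\eps\to0}\ \eps^{-n}\,\E\Bigl(e^{\rmi\eta^*Y}\prod_{j=1}^nf(\Delta_j)\Bigr)
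 =\rho\prod_{j=1}^n\bigl(T\lambda+\eta^*A_j\,Tg\bigr).
\]
Since $f\ge0$, the modulus of the expectation is at most its value for
$\eta=0$. Therefore
\[
 |\rho|\prod_{j=1}^n\bigl|T\lambda+\eta^*A_j\,Tg\bigr|\le|T\lambda|^n.
\]
Let $h\to0$ through admissible values, so that $A_j\to A=K(t-)-K(s-)$. Then
take $n$-th roots and let $n\to\infty$. As $\rho\ne0$ does not depend on $n$,
\[
 |T\lambda+\eta^*A\,Tg|\le|T\lambda|.
\]
This holds for $\eta$ and for $-\eta$, so $\eta^*A\,Tg=0$ by the parallelogram
law. Because $\Omega$ is open, $A\,Tg=0$. Letting $s\downarrow0$ and
$t\downarrow\tau$ gives $K_0(\tau)\,Tg=0$ for every $\tau>0$. Real and
imaginary parts of $Tg$ lie in $M_0$, and hence $Tg=0$.

If $a$, $b$, and $a+b$ belong to $\Omega$, then this result applies to
\[
 f(x)=\bigl|(e^{\rmi a^*x}-1)+\zeta\,(e^{-\rmi b^*x}-1)\bigr|^2,\qquad\zeta\in\mathbb C.
\]
By polarization $(e^{\rmi a^*x}-1)(e^{\rmi b^*x}-1)$ is a linear combination
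of such functions, and therefore $g(a+b)=g(a)+g(b)$. Being continuous, $g$ is
linear near the origin, say $g(b)=-S_0b$. The same identity shows that $g$ has
the derivative $-S_0$ everywhere in $\Omega$. Finally, $S_0$ is real by
\eqref{sym}.
\end{proof}

It remains to pass from $\Omega_0$ to the whole space and from $M_0$ to
$N^\perp$. Two elementary facts are needed for this.
\begin{itemize}
\item[(G)] If a characteristic function agrees near the origin with the
exponential of a polynomial of degree at most two, then it is Gaussian.
Indeed, all moments exist and coincide with those of a normal distribution,
which is determined by its moments.
\item[(T)] Let $w$ be a constant or linear vector field, let $\kappa$ be
continuous on $\R^d$, and assume that $w^*\nabla\psi=\kappa$ on $\Omega$. Then
$\phi(a(t))=\phi(a(0))\exp\int_0^t\kappa(a(s))\rmd s$ along every solution of
$a'=w(a)$ in $\R^d$. To see this, let $\Psi_t$ be the flow of $w$. Locally in
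$\Omega$ and for small $t$ one has
$\partial_t(\psi\circ\Psi_t)=\kappa\circ\Psi_t$ in the sense of distributions,
and integration in $t$ gives an identity between continuous functions. Hence
the continuous function $\phi(a(t))\exp(-\int_0^t\kappa(a(s))\rmd s)$ of $t$
is locally constant wherever it is nonzero, and so it is constant.
\end{itemize}

The next lemma uses standard arguments from the theory of invariant measures
for processes of Ornstein-Uhlenbeck type; compare \cite{Choj87,SaYa84}. Let
\[
 \mathcal S=\{x:e^{-tD}x\to0\},\qquad \mathcal S_*=\{a:e^{-tD^*}a\to0\}
 \qquad(t\to\infty).
\]
These are the ranges of a spectral projection of $D$ and of its adjoint, so
that $\R^d=\mathcal S_*\oplus\mathcal S^\perp$.

\begin{lemma}\label{Lem:levy}
The function $\lambda$ has an extension to $\R^d$ of the L\'evy-Khintchine form
\[
 \lambda(a)=\rmi a^*c-\tfrac12a^*Qa+\lambda_\Pi(a),\qquad
 \lambda_\Pi(a)=\int\bigl(e^{\rmi a^*x}-1-\rmi a^*x\,1_{|x|\le1}\bigr)\,\Pi(\mathrm dx),
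\]
and
\begin{equation}\label{inv}
 \phi(a)=\phi(e^{-tD^*}a)\,\exp\int_0^t\lambda(e^{-sD^*}a)\rmd s,
 \qquad a\in\R^d,\ t\ge0.
\end{equation}
Moreover, $\mathcal S_*\subset\Omega_0$, the L\'evy measure $\Pi$ is
concentrated on $\mathcal S$, and $Q_t=\int_0^te^{-sD}Qe^{-sD^*}\rmd s$ has a
limit $Q_\infty$ with $DQ_\infty+Q_\infty D^*=Q$.
\end{lemma}

\begin{proof}
The functions $\lambda_k(a)=k(\E e^{\rmi a^*X(1/k)}-1)$ are exponents of
compound Poisson distributions, and $\lambda_k\to\lambda$ on $\Omega$ by
\eqref{formula}. As $\lambda$ is continuous at the origin, these distributions
are tight. Along a subsequence they converge to an infinitely divisible
distribution, and the exponents converge pointwise to the exponent of the
limit \cite[Sections~7 and 8]{Sato99}. This provides the extension.

Identity~\eqref{inv} is (T) for $w(a)=-D^*a$. It shows that
$\mathcal S_*\subset\Omega$, and $\mathcal S_*$ is connected. Taking absolute
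values in \eqref{inv} gives
\[
 \tfrac12a^*Q_ta+\int_0^t\!\int\bigl(1-\cos(a^*e^{-sD}x)\bigr)\,\Pi(\mathrm dx)\rmd s
 \le-\log|\phi(a)|,\qquad a\in\Omega.
\]
Hence $Q_\infty$ exists, and its Lyapunov equation follows from
$DQ_t+Q_tD^*=Q-Q_t'$. Integrating the inequality over a small ball around
$a=0$ further yields
\[
 \int\!\int_0^\infty\min\{1,|e^{-sD}x|^2\}\rmd s\ \Pi(\mathrm dx)<\infty.
\]
Since $|e^{-(s+\tau)D}x|\ge e^{-\|D\|}|e^{-sD}x|$ for $0\le\tau\le1$, the inner
integral is finite only if $x\in\mathcal S$.
\end{proof}

\begin{lemma}\label{Lem:global}
Formula~\eqref{formula} holds for all $a\in(\R^d)^n$, if $g(a_j)$ is replaced
by $-S_0a_j$. Furthermore, $g(a)=-S_0a$ on all of $\Omega$.
\end{lemma}

\begin{proof}
Denote the modified exponent by $\widetilde H$. By Lemma~\ref{Lem:linear},
$\Phi=e^{\widetilde H}$ on $\Omega_0^n$. Let $a\in\mathcal S_*^n$, and let $v$
vary in $(\mathcal S^\perp)^n$. Since $\Pi$ is concentrated on $\mathcal S$,
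the function $\widetilde H(a+v)$ is a polynomial in $v$ of degree at most two.
Since $a\in\Omega_0^n$,
\begin{equation}\label{cont}
 \Phi(a+v)=e^{\widetilde H(a+v)}
\end{equation}
for small $v$. For $a=0$ this shows by (G) that the orthogonal projections of
the $n$ increments of $X$ onto $\mathcal S^\perp$ are jointly Gaussian. They
thus have all exponential moments, and $v\mapsto\Phi(a+v)$ is real analytic
for every $a$. Consequently \eqref{cont} holds for all $v$, which is the first
assertion.

Comparing this with \eqref{formula} for $n=2$, $a_1\in\Omega$, and
$a_2\in\Omega_0$ gives
\[
 \exp\Bigl(\bigl(a_1^*K^0_{11}+a_2^*K_{21}\bigr)\bigl(g(a_1)+S_0a_1\bigr)\Bigr)=1.
\]
Varying $a_2$ shows that $g(a_1)+S_0a_1$ is annihilated by $K_{21}$, and hence
by every $K_0(t)$, see \eqref{K21}. Its real and imaginary parts lie in $M_0$,
and so it vanishes.
\end{proof}

\begin{lemma}\label{Lem:M}
For every $v\in M:=N^\perp$ the derivative $\partial_v\psi$ is the restriction
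to $\Omega$ of an affine function. The measure $\Pi$ is concentrated on $N$.
\end{lemma}

\begin{proof}
The vectors $v$ with the first property form a subspace $M'$, and
$M_0\subset M'$ by Lemma~\ref{Lem:global}. Let $v\in M'$. Differentiating
\eqref{glambda} gives
\begin{equation}\label{dlambda}
 \partial_v\lambda=\partial_{D^*v}\psi+a^*D\,\nabla\partial_v\psi,\qquad
 \partial_v^2\lambda=2\,\partial_{D^*v}\partial_v\psi=\text{const}
 \qquad\text{on }\Omega.
\end{equation}
As $\lambda$ is continuous, $\tau\mapsto\lambda(\tau v)$ is a polynomial of
degree at most two near $\tau=0$. By (G) the infinitely divisible distribution
on $\R$ with this exponent is Gaussian. Its L\'evy measure vanishes, which
means that $v^*x=0$ for $\Pi$-almost every $x$. Thus $\lambda_\Pi$ is constant
in the direction $v$, and $\partial_v\lambda$ is affine. The first identity in
\eqref{dlambda} now shows that $D^*v\in M'$. Therefore $M'$ contains
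$\sum_k(D^*)^kM_0=M$, and $\Pi$ is concentrated on $M^\perp=N$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{Thm:main}]
\emph{Step 1: Decomposition of $V_0$.}
By \eqref{inv}, $\phi(a)\exp(\frac12a^*Q_ta)$ is a product of two
characteristic functions. By L\'evy's continuity theorem the limit
$\phi_1(a)=\phi(a)\exp(\frac12a^*Q_\infty a)$ is a characteristic function,
too. Let $P$ be the orthogonal projection onto $M$. According to
Lemma~\ref{Lem:M} and \eqref{sym} there are $m\in M$ and a real matrix $S=SP$
such that
\[
 \partial_v\log\phi_1(a)=\rmi v^*m-a^*Sv,\qquad a\in\Omega,\ v\in M.
\]
By (T) this implies
\begin{equation}\label{shift}
 \phi_1(a+v)=\phi_1(a)\exp\bigl(\rmi v^*m-a^*Sv-\tfrac12v^*Sv\bigr),
 \qquad a\in\R^d,\ v\in M.
\end{equation}
The matrix $A=PS$ is symmetric, because partial derivatives commute. Since
$\phi_1$ is bounded, \eqref{shift} shows for $v\in M$ that $v^*Sv\ge0$, with
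equality only if $Sv=0$. Hence $A$ is positive semidefinite and $SA^+A=S$,
where $A^+$ is the Moore-Penrose inverse. Put
\[
 \Sigma_1=SA^+S^*,\qquad\Theta=I-A^+S^*,\qquad\Sigma=Q_\infty+\Sigma_1.
\]
The matrices $\Sigma_1$ and $\Sigma$ are positive semidefinite. For $v\in M$
one has $S^*v=Av$, and therefore
\begin{equation}\label{Theta}
 \Sigma_1v=Sv\quad(v\in M),\qquad a-\Theta a\in M\quad(a\in\R^d),\qquad
 \Sigma_1\Theta=0.
\end{equation}
Define $\phi_2$ by
\begin{equation}\label{factor}
 \phi(a)=\exp\bigl(\rmi a^*m-\tfrac12a^*\Sigma a\bigr)\,\phi_2(a).
\end{equation}
By \eqref{shift} and \eqref{Theta}, $\phi_2$ is invariant under translations
by $M$, and
\[
 \phi_2(a)=\phi_2(\Theta a)=\phi_1(\Theta a)\,e^{-\rmi m^*\Theta a}.
\]
So $\phi_2$ is the characteristic function of a random vector $U_0$. As
$\phi_2=1$ on $M$, this vector lies in $N$. By \eqref{factor}, $V_0$ is
distributed like $V_0^G+U_0$, with $V_0^G\sim\mathcal N(m,\Sigma)$ independent
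of $U_0$.

\emph{Step 2: The memoryless part.}
Using the Lyapunov equation for $Q_\infty$, let
\begin{equation}\label{lambda2}
 \lambda_2(a):=\lambda(a)-a^*D(\rmi m-\Sigma a)
 =\lambda_\Pi(a)+\rmi a^*(c-Dm)+a^*D\Sigma_1a.
\end{equation}
On $\Omega$ there holds $\lambda_2(a)=a^*D\,\nabla\log\phi_2(a)$. Since
$\phi_2$ is $M$-invariant and $D^*M\subset M$, the function $\lambda_2$ is
$M$-invariant on $\Omega$. So is $\lambda_\Pi$ by Lemma~\ref{Lem:M}. The
polynomial $\lambda_2-\lambda_\Pi$ is therefore $M$-invariant on $\R^d$.
Evaluating it at $\Theta a$ and using \eqref{Theta} gives
\[
 \lambda_2(a)=\lambda_\Pi(a)+\rmi a^*c',\qquad c'=\Theta^*(c-Dm),
\]
and $c'\in N$ by the same invariance. Thus $\lambda_2$ is the exponent of a
L\'evy process $L$ in $N$ without Brownian component. By \eqref{factor} and
\eqref{lambda2}, identity~\eqref{inv} remains true with $\phi_2$ and
$\lambda_2$ in place of $\phi$ and $\lambda$. When $L$ is independent of
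$U_0$, this says that
\[
 U(t)=e^{-tD}U_0+\int_0^te^{-(t-s)D}\rmd L(s)
\]
is distributed like $U_0$ for every $t$. Being a time-homogeneous Markov
process, $U$ is stationary, and (ii) holds.

\emph{Step 3: The Gaussian part.}
By \eqref{factor}, $g(a)=P_0(\rmi m-\Sigma a)$. Hence Lemma~\ref{Lem:global}
and \eqref{lambda2} yield
\begin{equation}\label{final}
 \Phi(a)=\exp\Bigl(\sum_{j\le l}a_l^*K_{lj}(\rmi m-\Sigma a_j)\Bigr)\,
 \exp\Bigl(\sum_j(s_j-s_{j-1})\lambda_2(a_j)\Bigr)
\end{equation}
for every partition and all $a\in(\R^d)^n$. The second factor is the
characteristic function of the increments of $L$. Since $|\Phi|\le1$, and
$\lambda_2(\tau a_j)=o(\tau^2)$ as $\tau\to\infty$ by dominated convergence,
the quadratic form $\sum_{j\le l}a_l^*K_{lj}\Sigma a_j$ is nonnegative. The
first factor is therefore a Gaussian characteristic function. These Gaussian
distributions are consistent as the partition varies, because this is true for
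the increments of $X$ and of $L$, and the second factor has no zeros. They
define a Gaussian process $X^G$ with $X^G(0)=0$.

For the partition $0<s<t$ one reads off that $X^G(s)$ has the mean $K_{11}m$
and the covariance matrix $K_{11}\Sigma+\Sigma K_{11}^*$, and that
\[
 \Cov\bigl(X^G(t)-X^G(s),X^G(s)\bigr)=K_{21}\Sigma.
\]
Adding the two matrices gives \eqref{FDR}. The covariance matrix of
$X^G(t)-X^G(s)$ is $K_{22}\Sigma+\Sigma K_{22}^*=O(t-s)$, so $X^G$ has a
continuous version by Kolmogorov's criterion. Thus (i) holds. If the four
ingredients are chosen to be independent, then $X$ is distributed like $X^G+L$
by \eqref{final}. Together with Step~1 and the independence of $V_0$ and $X$
this completes the proof.
\end{proof}

\end{document}
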